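\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{\textbf{Finite total curvature and the ends of finite Morse index solutions to two free boundary problems in $\R^2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of K. Wang's structure theorems for finite Morse index solutions to two planar free boundary problems. Two test functions and one divergence identity show that the free boundary has finite total curvature. By convexity it then has finitely many components, and a flux argument shows that its ends are exponentially close to rays. No pointwise curvature estimate, Toda system or varifold is used.
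\end{abstract}

\tableofcontents

\section{Introduction}

A complete minimal surface in $\R^3$ of finite Morse index has finite total curvature (Fischer-Colbrie \cite{FC}), and its shape at infinity can be read off from this fact. For phase transitions in the plane the known route is longer. K. Wang \cite{W} described the finite index solutions of two free boundary models, and Wang and Wei \cite{WW} treated the Allen--Cahn equation. For Allen--Cahn, and for the second of the two models, the proofs rest on a pointwise curvature decay. This is obtained by reducing the interaction of neighbouring layers to a Toda or Liouville equation.

Here we prove the two main theorems of \cite{W}, Theorems 1.1 and 1.4 there, by the minimal surface route. No result of \cite{W} is assumed.

All solutions are nonconstant and classical: $\partial\Omega$ is smooth, $\Omega$ lies locally on one side of it, and $u\in C(\R^2)\cap C^2(\overline\Omega)$. We write $\nu$ for the unit normal pointing \emph{into} $\Omega$, and $H=\Div\nu$ for the curvature of $\partial\Omega$. Thus $H\geq0$ where $\Omega^c$ is convex. Positive constants $C,c$ may depend on $u$.

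\subsection{The first problem}

Consider
\begin{equation}\label{P1}
\Delta u=0\ \text{ in }\Omega=\{|u|<1\},\qquad |u|=1\ \text{ in }\Omega^c,\qquad |\nabla u|=1\ \text{ on }\partial\Omega .
\end{equation}
Its second variation is $Q(\phi)=\int_\Omega|\nabla\phi|^2-\int_{\partial\Omega}H\phi^2$. We call $u$ \emph{stable outside a compact set} if, for some $R_0$, we have $Q(\phi)\geq0$ for all $\phi\in C_0^\infty(\R^2\setminus\overline{B_{R_0}})$. A solution of finite Morse index has this property, since otherwise $Q$ would be negative on infinitely many functions with disjoint supports.

\begin{thm}\label{thm1}
Suppose that $u$ solves \eqref{P1}, is stable outside a compact set, and has $\Omega$ connected. Then:
\begin{enumerate}
\item $\int_{B_R}\bigl(\frac12|\nabla u|^2+\chi_\Omega\bigr)\leq CR$ for all $R>0$.
\item $\int_\Omega\bigl(|\nabla^2u|^2-|\nabla|\nabla u||^2\bigr)<\infty$ and $\int_{\partial\Omega}H<\infty$.
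\item There is $N\geq1$ such that, for large $R$, each of $\Omega\setminus B_R$ and $\Omega^c\setminus B_R$ has exactly $N$ components, all unbounded.
\item In Euclidean coordinates whose first axis has a suitable unit direction $e_i$, the $i$-th component of $\Omega\setminus B_R$ agrees, outside a bounded set, with $\{x_1>R,\ f_i^-(x_1)<x_2<f_i^+(x_1)\}$. Here $f_i^+$ is convex, $f_i^-$ is concave, both are smooth, and $f_i^-<f_i^+<f_i^-+4$.
\item $\sum_{i=1}^Ne_i=0$.
\item $|f_i^\pm(t)\mp1|\leq Ce^{-ct}$.
\end{enumerate}
\end{thm}

\subsection{The second problem}

Consider next
\begin{equation}\label{P2}
\Delta u=W'(u)\ \text{ in }\Omega=\{u>0\},\qquad u=0\ \text{ in }\Omega^c,\qquad |\nabla u|=\sqrt{2W(0)}\ \text{ on }\partial\Omega .
\end{equation}
As in \cite{W}, we assume that $W\in C^2[0,\infty)$ and
\begin{itemize}
\item[\bf W1)] $W\geq0$, $W(1)=0$, and $W>0$ on $[0,1)$;
\item[\bf W2)] $W'\leq0$ on $[0,1]$;
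\item[\bf W3)] $W''\geq\kappa>0$ on $[\gamma,\infty)$ for some $\gamma\in(0,1)$;
\item[\bf W4)] $W'(s)\geq c(s-1)^q$ for $s>1$, with some $q>1$.
\end{itemize}
Put $h=\sqrt{2W}$ on $[0,1]$. Stability is now defined with the form
\begin{equation}\label{Q}
Q(\phi)=\int_\Omega\bigl(|\nabla\phi|^2+W''(u)\phi^2\bigr)-\int_{\partial\Omega}\bigl(H-h'(0)\bigr)\phi^2 .
\end{equation}
The one dimensional solution $g$ is given by $g=0$ on $(-\infty,0]$ and $g'=h(g)$ on $(0,\infty)$.

\begin{thm}\label{thm2}
Suppose that $u$ solves \eqref{P2}, is stable outside a compact set, and has $\Omega$ connected. Suppose also that $W'<0$ in $(0,1)$, or merely that $\partial\Omega$ is unbounded. Then:
\begin{enumerate}
\item $\int_{B_R}\bigl(\frac12|\nabla u|^2+W(u)\chi_\Omega\bigr)\leq CR$ for all $R>0$.
\item $\int_\Omega\bigl(|\nabla^2u|^2-|\nabla|\nabla u||^2\bigr)<\infty$ and $\int_{\partial\Omega}H<\infty$.
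\item There is $N\geq1$ such that, for large $R$, each of $\Omega\setminus B_R$ and $\Omega^c\setminus B_R$ has exactly $N$ components, all unbounded.
\end{enumerate}
Moreover, either $u(x)=g(x\cdot e-b)$ for a unit vector $e$ and some $b\in\R$, or the following hold.
\begin{enumerate}\setcounter{enumi}{3}
\item In suitable Euclidean coordinates, the $i$-th component of $\Omega^c\setminus B_R$ agrees, outside a bounded set, with $\{x_1>R,\ f_i^-(x_1)\leq x_2\leq f_i^+(x_1)\}$. Here $f_i^+$ is concave, $f_i^-$ is convex, and both are smooth.
\item The limits $k_i^\pm=\lim_{t\to\infty}(f_i^\pm)'(t)$ exist. The asymptotic unit directions $e_i^\pm$ of the graphs satisfy $\sum_{i=1}^N(e_i^++e_i^-)=0$.
\item $\{e_i^+,e_i^-\}\cap\{e_j^+,e_j^-\}=\emptyset$ for $i\neq j$.
\item $|f_i^\pm(t)-k_i^\pm t-b_i^\pm|\leq Ce^{-ct}$ for some constants $b_i^\pm$.
\end{enumerate}
\end{thm}

The second sentence of Theorem \ref{thm2} is absent from \cite{W}. It cannot be dropped, and it excludes only solutions for which the conclusion is false.

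\begin{prop}\label{bounded}
Let $u$ be as in the first sentence of Theorem \ref{thm2}. If $\partial\Omega$ is bounded, then $W'$ has a zero in $(0,1)$, and conclusion 1 fails.
\end{prop}

\begin{rmk}
This case does occur under W1)--W4). Let $W(s)=\frac16+\frac83(\frac12-s)^3$ on $[0,\frac12]$, and extend $W$ so that W1)--W4) hold. Then $u=\frac12(1-|x|^{-2})_+$ solves \eqref{P2}. It is stable outside $B_2$ because $W''(u)\geq0$, and its energy grows quadratically.
\end{rmk}

\subsection{Idea of the proof}

The Modica inequality makes each component of $\Omega^c$ convex. Each component therefore uses up a definite amount of curvature, or a definite angle at infinity. So there are finitely many components as soon as $\int_{\partial\Omega}H<\infty$. The test function $h(u)\eta$ gives
\[
h(0)^2\int_{\partial\Omega}H\eta^2\leq\int_\Omega h^2|\nabla\eta|^2+\int_\Omega hh''\,\bigl(h^2-|\nabla u|^2\bigr)\eta^2 .
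\]
If $h$ is concave, as it is for $W=(1-u^2)^2/4$, the last term is nonpositive and a logarithmic cut-off finishes the argument. For general $W$, an explicit vector field converts the last term into a strictly smaller multiple of the left side, up to controlled errors.

For the asymptotics in \eqref{P2}, we bound the positive part of a directional derivative of $u$ that has a sign on the free boundary. Conservation of momentum then bounds the slope of the end. In \eqref{P1} the asymptotics follow from Lindel\"of's theorem and the maximum principle.

Several ideas are borrowed. Basulto and Kamburov \cite{BK} passed from finite index to finite total curvature, and then to finite topology, for the harmonic one-phase problem; our treatment of \eqref{P1} starts in the same way. The test function $h(u)\eta$ is known for the Allen--Cahn equation. See Liu, Luo, Wang, Wei, Wei and Wu \cite[Section 2.2]{LLW}, who refer to earlier work for it, and who handle nonconcave $h$ with an auxiliary one dimensional equation and a compactness lemma. Inequality \eqref{SZ} is that of Sternberg and Zumbrun \cite{SZ}, and Tonegawa \cite{T} used stability to control the gradient of the discrepancy.

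The gradient bound of Section \ref{sec2} goes back to Modica \cite{M}; for overdetermined problems see \cite{W,RSW}, and for its link with convexity see \cite{CJK}. The function $g^{-1}(u)$, the use of the Pohozaev identity and the spectral gap of Appendix \ref{app} all appear in \cite{W}. The flux is one of Gui's Hamiltonian identities \cite{G}, and the exponential weight is Agmon's \cite{A}. What we add is the total curvature bound for \eqref{P2} (Section \ref{sec3}) and the short arguments of Sections \ref{sec5}--\ref{sec7}.

Part I treats both problems at once. Parts II and III finish the proofs of Theorems \ref{thm1} and \ref{thm2}, respectively.

\part{Results common to both problems}

In the first problem we set $W\equiv\frac12$ and $h\equiv1$, so that its second variation is also \eqref{Q}. We write $h_0=h(0)$ and $d(x)=\dist(x,\Omega^c)$. Functions such as $h,h',W'$ are evaluated at $u$ when no argument is shown. Since $W'(u)\in C^1(\overline\Omega)$, we have $u\in W^{3,r}_{loc}(\overline\Omega)$ for all $r<\infty$, which justifies the integrations by parts below. By density, stability holds for Lipschitz test functions.

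\section{Uniform estimates}\label{sec2}

\begin{lem}\label{grad}
We have $|u|<1$ in $\Omega$, $\partial\Omega\neq\emptyset$, and $\nabla u$ is bounded.
\end{lem}

\begin{proof}
In the second problem $v=(u-1)_+$ satisfies $\Delta v\geq cv^q$ weakly in $\R^2$. By the Keller--Osserman theorem \cite{K,O}, such a nonnegative function vanishes. The strong maximum principle then gives $u<1$. So in both problems $u$ is bounded and $0\leq-\Delta u\leq C$ in $\Omega$. Bounded superharmonic functions on $\R^2$ are constant, hence $\partial\Omega\neq\emptyset$.

Interior estimates bound $\nabla u$ where $d\geq1$. Suppose $0<d=d(x)<1$, and let $y\in\partial\Omega$ be nearest to $x$. The function $\tilde u=|u-u(y)|$ is superharmonic in $B_d(x)$. Let $v$ be the harmonic function in this disc with the same boundary values. Then $0\leq v\leq\tilde u$ and $|\nabla(\tilde u-v)(x)|\leq C$. Harnack's inequality gives
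\[
v(x)\,\frac{d-|z-x|}{d+|z-x|}\leq\tilde u(z),\qquad z\in B_d(x).
\]
Letting $z\to y$ along the radius, we get $v(x)\leq2dh_0$. Hence $|\nabla v(x)|\leq2v(x)/d\leq4h_0$.
\end{proof}

In $\Omega$ define
\[
w=|\nabla u|,\qquad p=h^2-w^2,\qquad n=\nabla u/w,\qquad A=W'n-\nabla w,
\]
with $n=A=0$ where $w=0$. In an orthonormal frame $(n,\tau)$ we have $\nabla w=u_{nn}n+u_{n\tau}\tau$, so the equation gives $A=u_{\tau\tau}n-u_{n\tau}\tau$. Also $\Delta p=2(W')^2-2|\nabla^2u|^2=4\det\nabla^2u$. Therefore, where $w>0$,
\begin{equation}\label{id}
\begin{gathered}
|A|^2=|\nabla^2u|^2-|\nabla w|^2=w^2|\nabla n|^2,\\
\nabla p=2wA,\qquad \Delta p=4W'A\cdot n-4|A|^2 .
\end{gathered}
\end{equation}
On $\{w=0\}$ we have $\nabla p=0$, and $\nabla^2u=0$ almost everywhere. So these formulas hold almost everywhere in $\Omega$.

On $\partial\Omega$ we have $n=\pm\nu$, $u_{\tau\tau}=\pm h_0H$ and $u_{n\tau}=0$. The minus sign occurs only in the first problem. Hence
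\begin{equation}\label{bdry}
p=0,\qquad \partial_\nu p=2h_0^2H,\qquad \partial_\nu\nabla u=\bigl(h'(0)-H\bigr)\nabla u\qquad\text{on }\partial\Omega .
\end{equation}

Let $\eta_k$ be the logarithmic cut-off that equals $1$ in $B_k$ and $0$ outside $B_{k^2}$. It satisfies $\int|\nabla\eta_k|^2=2\pi/\log k$.

\begin{prop}\label{modica}
We have $p\geq0$ in $\Omega$ and $H\geq0$ on $\partial\Omega$. Every component of $\Omega^c$ is convex.
\end{prop}

\begin{proof}
From \eqref{id} and $\nabla w=W'n-A$ we get the classical identity $\Div(w^{-2}\nabla p)=0$ in $\{w>0\}$. For $\delta>0$, the function $v=(-p-\delta)_+$ is bounded and vanishes near $\partial\Omega$, and $w^2\geq\delta$ on its support. Testing with $v\eta_k^2$ gives
\[
\int w^{-2}|\nabla v|^2\eta_k^2\leq4\int w^{-2}v^2|\nabla\eta_k|^2\longrightarrow0 .
\]
So $v$ is constant, hence zero. Thus $p\geq0$, and $H\geq0$ by \eqref{bdry}. Finally, a closed, connected, locally convex subset of $\R^2$ is convex (Tietze's theorem \cite{V}).
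\end{proof}

We shall also use the stress tensor
\[
T=\Bigl(\nabla u\otimes\nabla u-\tfrac12(w^2+h^2)I\Bigr)\chi_\Omega .
\]
It is divergence free in $\Omega$, and $T\nu=0$ on $\partial\Omega$. So $\Div T=0$ weakly in $\R^2$. Since $\operatorname{tr}T=-h^2\chi_\Omega$, we obtain the Pohozaev identity
\begin{equation}\label{poh}
\int_{\Omega\cap B_r}h^2=-\frac1r\int_{\partial B_r}Tx\cdot x .
\end{equation}

\section{Finite total curvature}\label{sec3}

\begin{prop}\label{key}
For every compactly supported Lipschitz function $\eta$ that vanishes near $\overline{B_{R_0}}$,
\[
\int_\Omega|A|^2\eta^2+\int_{\partial\Omega}H\eta^2\leq C\int_\Omega|\nabla\eta|^2 .
\]
Consequently $\int_\Omega|A|^2+\int_{\partial\Omega}H<\infty$.
\end{prop}

\begin{proof}
The second assertion follows from the first on taking $\eta=\chi\eta_k$, where $\chi$ is a fixed smooth function equal to $0$ near $\overline{B_{R_0}}$ and to $1$ near infinity.

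\medskip\noindent{\bf Step 1. Two test functions.} Integration by parts gives
\[
Q(\phi\eta)=\int_\Omega\Bigl(\phi^2|\nabla\eta|^2-\phi(\Delta\phi-W''\phi)\eta^2\Bigr)-\int_{\partial\Omega}\phi\Bigl(\partial_\nu\phi+(H-h'(0))\phi\Bigr)\eta^2 .
\]
For $\phi=u_i:=\partial_iu$, the equation and \eqref{bdry} reduce this to $\int_\Omega u_i^2|\nabla\eta|^2$. Moreover $Q(w\eta)=\sum_iQ(u_i\eta)-\int_\Omega|A|^2\eta^2$ by \eqref{id}. Stability therefore yields
\begin{equation}\label{SZ}
\int_\Omega|A|^2\eta^2\leq\int_\Omega w^2|\nabla\eta|^2\leq C\int_\Omega|\nabla\eta|^2 .
\end{equation}
Now take $\phi=h(u)$. Since $W'=hh'$ and $W''=(h')^2+hh''$, we have $\Delta\phi-W''\phi=-h''p$ in $\Omega$. On $\partial\Omega$ we have $\partial_\nu\phi=h'(0)\phi$. Stability yields
\begin{equation}\label{test}
h_0^2\int_{\partial\Omega}H\eta^2\leq\int_\Omega h^2|\nabla\eta|^2+\int_\Omega hh''p\,\eta^2 .
\end{equation}
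This completes the proof when $h''\leq0$, and in particular for the first problem.

\medskip\noindent{\bf Step 2. A divergence identity.} Consider the second problem, and let $2a=\sqrt{W''(1)}>0$. As $s\uparrow1$ we have $h'(s)\to-2a$ and $hh''=W''-(h')^2\to0$. In particular $h(s)$ is comparable to $1-s$. So the functions
\[
\alpha(s)=-h'(s)-as,\qquad \beta(s)=\frac1{h(s)^2}\int_s^1\alpha h
\]
are bounded on $[0,1)$. Put
\[
m=p/h,\qquad Y=\beta\,\nabla p+\alpha\,m\,\nabla u .
\]
Then $|Y|\leq C(|A|+m)$. By \eqref{bdry},
\begin{equation}\label{Yb}
Y\cdot\nu=2h_0^2\beta(0)H=(h_0^2-\theta)H\ \text{ on }\partial\Omega,\qquad\text{where }\ \theta=2a\int_0^1sh(s)\,ds>0 .
\end{equation}
Using \eqref{id} and $\Div(\nabla u/h)=h'p/h^2$, we compute
\begin{align*}
\Div(\beta\nabla p)&=\bigl(2\beta'w^2+4\beta hh'\bigr)A\cdot n-4\beta|A|^2,\\
\Div(\alpha m\nabla u)&=\alpha'mw^2+\frac{2\alpha w^2}{h}\,A\cdot n+\alpha h'm^2 .
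\end{align*}
Because $h\beta'=-\alpha-2\beta h'$, the coefficients of $A\cdot n$ add up to $4\beta h'm$. Also $\alpha'=-h''-a$ and $mw^2=hp-hm^2$. Hence
\begin{equation}\label{divY}
hh''p+\Div Y=-a\,mw^2+(hh''+\alpha h')\,m^2+4\beta h'm\,A\cdot n-4\beta|A|^2 .
\end{equation}

The coefficient $hh''+\alpha h'$ is bounded and tends to $-2a^2$ as $s\uparrow1$. So it is at most $-a^2$ on some interval $[s_1,1)$. On $\{u\leq s_1\}$ we have $h\geq c$, so smallness of $p$ makes $m$ small and keeps $w^2\geq c^2/2$. Thus there is $\varepsilon>0$ such that the first two terms on the right of \eqref{divY} have sum at most $-a^2m^2$ throughout $\{p\leq\varepsilon\}$. By Young's inequality,
\begin{equation}\label{point}
hh''p\leq-\Div Y-\frac{a^2}2m^2+C|A|^2\qquad\text{a.e. in }\{p\leq\varepsilon\}.
\end{equation}

\medskip\noindent{\bf Step 3. Conclusion.} Let $\zeta=(1-p/\varepsilon)_+\,\eta$. It is supported in $\{p\leq\varepsilon\}$ and equals $\eta$ on $\partial\Omega$. Since $|\nabla p|\leq C|A|$, inequality \eqref{SZ} gives
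\[
\int_\Omega\bigl(|A|^2\zeta^2+|\nabla\zeta|^2\bigr)\leq C\int_\Omega|\nabla\eta|^2 .
\]
Multiply \eqref{point} by $\zeta^2$, integrate by parts, and use \eqref{Yb}:
\begin{align*}
\int_\Omega hh''p\,\zeta^2&\leq(h_0^2-\theta)\int_{\partial\Omega}H\eta^2+\int_\Omega\Bigl(C(|A|+m)|\zeta||\nabla\zeta|-\frac{a^2}2m^2\zeta^2+C|A|^2\zeta^2\Bigr)\\
&\leq(h_0^2-\theta)\int_{\partial\Omega}H\eta^2+C\int_\Omega|\nabla\eta|^2 .
\end{align*}
Now \eqref{test}, with $\zeta$ in place of $\eta$, gives $\theta\int_{\partial\Omega}H\eta^2\leq C\int_\Omega|\nabla\eta|^2$.
\end{proof}

This proves conclusion 2 of both theorems.

\section{Finiteness of ends}\label{sec4}

\begin{prop}\label{finite}
The number of components of $\Omega^c$ is at most $2+\pi^{-1}\int_{\partial\Omega}H$.
\end{prop}

\begin{proof}
Each component $K$ is a closed convex set with nonempty interior. It is not the plane, and it is not a strip because $\Omega$ is connected. If $K$ is bounded, then $\int_{\partial K}H=2\pi$. Otherwise $\partial K$ is a single curve and $\int_{\partial K}H=\pi-\vartheta_K$, where $\vartheta_K\in[0,\pi]$ is the angle of the recession cone of $K$. Disjoint convex sets have recession cones with disjoint interiors, so $\sum_K\vartheta_K\leq2\pi$. Summing over $K$ gives the bound.
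\end{proof}

Let $N$ be the number of unbounded components. If $N=0$, then $\Omega^c$ is compact. If $N\geq1$, then for large $R$ the set $\partial\Omega\setminus B_R$ consists of $2N$ disjoint curves, which we call \emph{ends}. Along each end the unit tangent has a limit $e$, its \emph{direction}. Hence also $x/|x|\to e$, and the end crosses every large circle exactly once. The ends therefore cut $\R^2\setminus B_R$ into $2N$ \emph{sectors}, which lie alternately in $\Omega$ and in $\Omega^c$. Each sector has an \emph{angle}, the limit of the angle it subtends on $\partial B_r$ as $r\to\infty$. This proves conclusion 3 of both theorems, provided $N\geq1$.

Euclidean coordinates are \emph{adapted} to an end if its direction is $(1,0)$ and $\nu\to(0,1)$ along it. Far out, the end is then the graph $x_2=f(x_1)$ of a concave function with $f'\downarrow0$.

Suppose that the adjacent sector of $\Omega$ has angle zero. Then, far out, it has the form
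\begin{equation}\label{strip}
f^-(x_1)<x_2<f^+(x_1),\qquad f^-\text{ concave},\quad f^+\text{ convex},\quad (f^\pm)'\to0 .
\end{equation}
In this case $f^-$ is nondecreasing and $f^+$ is nonincreasing, so both have finite limits.

\part{The first problem}

\section{Refined asymptotics}\label{sec5}

We use the following theorem of Lindel\"of. Let $D$ be a Jordan domain in the Riemann sphere with $\infty\in\partial D$. Let $F$ be bounded and holomorphic in $D$, and continuous on $\overline D\setminus\{\infty\}$. If $F$ has a limit at $\infty$ along each of the two boundary arcs, then the limits agree, and $F(z)$ tends to this value as $z\to\infty$ in $\overline D$. (See \cite[Section 5.64]{Ti} for an angle; the general case follows by conformal mapping.)

\begin{proof}[Proof of Theorem \ref{thm1}]
{\bf Step 1.} Suppose $N=0$. Then $u$ is bounded and harmonic near infinity, so $w=O(|x|^{-2})$. By \eqref{poh}, $|\Omega\cap B_r|=\pi r^2+o(1)$. This is impossible, because $\Omega^c$ has interior points. Hence $N\geq1$.

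\medskip\noindent{\bf Step 2.} Let $D$ be a sector of $\Omega$. The function $u_1-iu_2$ is bounded and holomorphic in $D$. It has a limit along each side, since $\nabla u=\pm\nu$ there. By Lindel\"of's theorem, $\nabla u$ tends to a unit vector at infinity in $\overline D$. As $u$ is bounded, $D$ cannot contain arbitrarily large discs. So its angle is zero and it has the form \eqref{strip}, with $\nabla u\to(0,\pm1)$.

Far out, $u$ is thus strictly monotone across $D$, and so it changes by exactly $2$. Hence $f^+-f^-\to2$. After a translation, $f^\pm\to\pm1$. This proves conclusion 4, and also conclusion 1 because $w\leq1$.

\medskip\noindent{\bf Step 3.} The integral of $T$ over the cross section $D\cap\{x_1=t\}$ tends to $-2e\otimes e$, where $e$ is the direction of $D$. So for $\varphi\in C_0^\infty(\R^2)$ with $\varphi(0)=1$,
\begin{equation}\label{bal}
0=\frac1r\int T(x)\,\nabla\varphi\Bigl(\frac xr\Bigr)dx\ \xrightarrow[r\to\infty]{}\ -2\sum_ie_i\int_0^\infty e_i\cdot\nabla\varphi(se_i)\,ds=2\sum_ie_i .
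\end{equation}
This is conclusion 5.

\medskip\noindent{\bf Step 4.} Far out in $D$ we have $|x_2|<2$, and $v=-\log w\geq0$ is harmonic. It vanishes on both sides and tends to $0$ at infinity. The maximum principle gives $v\leq Ce^{-x_1/2}\cos(x_2/2)$. By \eqref{bdry}, $\partial_\nu v=H$ on the sides. Let $\psi(x_1)\geq0$ be a translate of a fixed bump function, equal to $1$ on $[t,t+1]$. For large $t$, Green's formula gives
\[
\int_{\partial D}H\psi=\int_Dv\,\psi''\leq Ce^{-t/2}.
\]
Summing over $t,t+1,\dots$, we see that the total curvature of each side beyond $x_1=t$ is at most $Ce^{-t/2}$. This total curvature equals $\arctan|(f^\pm)'(t)|$. Conclusion 6 follows by integration.
\end{proof}

\part{The second problem}

\section{Convergence to the one dimensional solution}\label{sec6}

\begin{lem}\label{decay}
If $u(x)\to1$ as $d(x)\to\infty$, then $w\leq h(u)\leq Ce^{-cd}$ in $\Omega$.
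\end{lem}

\begin{proof}
Choose $L$ such that $u\geq\gamma$ in $\{d>L\}$. There $\Delta(1-u)\geq\kappa(1-u)$. Compare $1-u$ in the disc $B_{d(x)-L}(x)$ with a multiple of $\sum_i\cosh(\sqrt\kappa\,(y_i-x_i))$. This gives $1-u(x)\leq Ce^{-cd(x)}$, and $h(u)\leq C(1-u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
Here $N=0$, so $u$ is bounded, positive and superharmonic near infinity. By the minimum principle in an exterior planar domain, $\min_{\partial B_r}u$ is nondecreasing for large $r$. Let $s_*\in(0,1]$ be its limit. Translates of $u$ centred at the minimum points subconverge in $C^2_{loc}$ to bounded superharmonic functions on $\R^2$, that is, to the constant $s_*$. Hence $W'(s_*)=0$.

If $s_*=1$, then Lemma \ref{decay} applies, and \eqref{poh} gives $\int_\Omega h^2=0$. This is absurd, so $s_*<1$. Then $W(s_*)>0$, and the convergence of the translates gives $\int_{\partial B_r}W(u)\to\infty$. So conclusion 1 fails.
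\end{proof}

Under the hypotheses of Theorem \ref{thm2} we therefore have $N\geq1$. Define $\Psi=g^{-1}(u)$ in $\Omega$ and $\Psi=0$ in $\Omega^c$. In $\Omega$ we have $\nabla\Psi=(w/h)\,n$. So $\Psi$ is $1$-Lipschitz on $\R^2$, by Proposition \ref{modica}.

\begin{lem}\label{slice}
Every sector of $\Omega$ has positive angle. Moreover, in coordinates adapted to an end, for each $L>0$ and as $t\to\infty$,
\[
u(t,f(t)+\cdot\,)\to g\ \text{ uniformly on }[0,L],\qquad \nabla u(t,f(t)+\cdot\,)\to(0,g')\ \text{ in }L^2(0,L).
\]
\end{lem}

\begin{proof}
Extend $A$ by zero and set $E(t)=\int_0^L|A|(t,f(t)+z)\,dz$. By Proposition \ref{key}, $E$ is square integrable near infinity. So for any $t_k\to\infty$ there are $t_k'$ with $|t_k'-t_k|\to0$ and $E(t_k')\to0$.

Move vertically upwards from $(t_k',f(t_k'))$, for as long as the path stays in $\Omega$ and has length at most $L$. On this segment $\Psi\leq L$, so $h\geq h(g(L))>0$. At its foot $p=0$ and $n=\nu\to(0,1)$. Since $|\nabla p|\leq C|A|$, we get $p\to0$ uniformly on the segment. Hence $w/h\to1$ and $w\geq c$. Since $|\nabla n|=|A|/w$, we then get $n\to(0,1)$. Thus $\nabla\Psi\to(0,1)$ uniformly on the segment.

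In particular $u$ increases along the segment, which therefore reaches length $L$ without returning to $\partial\Omega$. As $L$ is arbitrary, a sector of the form \eqref{strip} is impossible.

Next, $\Psi$ and $f$ are Lipschitz, so $\Psi(t_k,f(t_k)+z)\to z$ uniformly on $[0,L]$. As the sequence $t_k$ was arbitrary, this holds as $t\to\infty$. Finally, $|\nabla\Psi|\leq1$ gives
\[
\int_0^L|\nabla\Psi-(0,1)|^2\,dz\leq2\int_0^L(1-\Psi_2)\,dz=2\bigl(L-\Psi(t,f(t)+L)\bigr)\to0 .
\]
The claims follow from $u=g(\Psi)$.
\end{proof}

\begin{lem}\label{one}
$u(x)\to1$ as $d(x)\to\infty$.
\end{lem}

\begin{proof}
Fix $s<1$, and choose $L$ with $g(L)>s$. A distant point with $d(x)=L$ has the form $y+L\nu(y)$ with $y$ on an end. So $u(x)>s$ by Lemma \ref{slice}. Hence $v=(s-u)_+\chi_{\{d>L\}}$ is continuous and subharmonic outside a compact set, and $v\leq1$.

The function $v$ vanishes on a ray contained in an unbounded component of $\Omega^c$. Take polar coordinates $(r,\vartheta)$ in which this ray is $\vartheta\in\{0,2\pi\}$. For large $R<R'$, the maximum principle in the slit annulus $R<r<R'$ gives
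\[
v\leq2\Bigl(\frac Rr\Bigr)^{1/4}\cos\frac{\vartheta-\pi}4+\frac{\log(r/R)}{\log(R'/R)} .
\]
Letting $R'\to\infty$, we see that $v\to0$ at infinity. Thus $\liminf_{d\to\infty}u\geq s$.
\end{proof}

Since the sectors of $\Omega$ have positive angles, we can fix a small $\lambda\in(0,1)$ and a large $R$ with the following properties. The regions
\[
G=\{x_1>R,\ f(x_1)<x_2<\lambda x_1\},
\]
one for each end in its adapted coordinates, are disjoint subsets of $\Omega$. In $G$ we have $d\geq c(x_2-f(x_1))$. In the rest of $\Omega$ we have $d\geq c|x|$ outside a bounded set. Lemmas \ref{decay} and \ref{one} give
\begin{equation}\label{exp}
w\leq h\leq Ce^{-c(x_2-f(x_1))}\ \text{ in each }G,\qquad w\leq h\leq Ce^{-c|x|}\ \text{ in the rest of }\Omega .
\end{equation}
Let $\sigma=\int_0^\infty(g')^2$. By \eqref{exp} and Lemma \ref{slice}, for an end with direction $e$,
\begin{equation}\label{lim}
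\int_{f(t)}^{\lambda t}u_2^2\,dx_2\to\sigma,\qquad \int_{f(t)}^{\lambda t}T\,dx_2\to-\sigma\,e\otimes e\qquad\text{as }x_1=t\to\infty .
\end{equation}

\section{Refined asymptotics at infinity}\label{sec7}

\begin{prop}\label{slope}
In coordinates adapted to an end, $0\leq f'(t)\leq Ce^{-ct}$.
\end{prop}

\begin{proof}
{\bf Step 1. The flux is small.} Let $J(t)=\int_{f(t)}^{\lambda t}u_1u_2\,dx_2$. This is the flux of the second row of $T$ through a cross section of $G$. That vector field is divergence free and has no flux through the free boundary. On the line $x_2=\lambda x_1$ it is $O(e^{-cx_1})$, by \eqref{exp}. Since $J\to0$ by \eqref{lim}, the divergence theorem gives
\begin{equation}\label{flux}
|J(t)|\leq Ce^{-ct}.
\end{equation}

\medskip\noindent{\bf Step 2. A one-sided estimate.} For large $t$, put $k=f'(3t)\in[0,1]$ and $S=G\cap\{2t<x_1<2t+1\}$. Let $v$ be either $u_1+ku_2$ or $-u_2$. We claim that
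\begin{equation}\label{side}
\int_Sv_+^2\leq Ce^{-ct}.
\end{equation}
On the graph of $f$ we have $u_2>0$ and $u_1=-f'u_2$. By concavity, $v\leq0$ on the part of the graph where $t\leq x_1\leq3t$.

By Lemma \ref{slice} and \eqref{exp}, $W''(u)-W''(g(x_2-f(x_1)))\to0$ uniformly in $G$ as $x_1\to\infty$. Apply Lemma \ref{gap} on each vertical segment. For large $t$ this gives
\[
\mu\int_G\phi^2\leq\int_G\bigl(|\nabla\phi|^2+W''(u)\phi^2\bigr)
\]
for every Lipschitz $\phi$ that vanishes on $\partial G$ and outside $\{t\leq x_1\leq3t\}$. We may take $\phi=v_+\omega$, where
\[
\omega=e^{\delta\rho}-1,\qquad \rho=\bigl(\min\{x_1-t,\ 3t-x_1,\ \lambda t-x_2\}\bigr)_+,\qquad 4\delta^2=\mu .
\]
Since $\Delta v=W''(u)v$, integration by parts yields
\[
\mu\int_Gv_+^2\omega^2\leq\int_Gv_+^2|\nabla\omega|^2\leq\frac\mu2\int_{G\cap\{t<x_1<3t\}}v_+^2\,(\omega^2+1).
\]
Hence $\int_Gv_+^2\omega^2\leq Ct$, by \eqref{exp}. On $S\cap\{x_2\leq\lambda t/2\}$ we have $\rho\geq\lambda t/2$. On the rest of $S$, $v$ is exponentially small by \eqref{exp}, because $f(t)=o(t)$. This proves \eqref{side}.

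\medskip\noindent{\bf Step 3. Conclusion.} Pointwise,
\[
u_1u_2+ku_2^2\leq(u_1+ku_2)_+\,|u_2|+|u_1+ku_2|\,(-u_2)_+ .
\]
Integrate over $S$, where $\int_Sw^2\leq C$. By \eqref{flux}, \eqref{side} and the Cauchy--Schwarz inequality, $k\int_Su_2^2\leq Ce^{-ct}$. Since $\int_Su_2^2\to\sigma>0$, we obtain $f'(3t)=k\leq Ce^{-ct}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Conclusions 2 and 3 have been proved. Conclusion 1 follows from \eqref{exp}.

Suppose that a component $K$ of $\Omega^c$ is a half-plane $\{x\cdot e\leq b\}$. The difference $v=u-g(x\cdot e-b)$ is $C^1$ in the connected open set $\Omega\cup K$. It vanishes in $K$ and satisfies $|\Delta v|\leq C|v|$ weakly in $\Omega\cup K$. By Carleman's unique continuation theorem \cite{C}, such a function vanishes throughout $\Omega\cup K$. Hence $\partial\Omega=\partial K$ and $u=g(x\cdot e-b)$.

Otherwise every unbounded component has $\vartheta_K<\pi$. Take the first coordinate axis along the bisector of its recession cone. Its two ends are then a concave and a convex graph, with limiting slopes $\pm\tan(\vartheta_K/2)$. This gives conclusion 4 and the existence of $k_i^\pm$. The balancing formula follows from \eqref{exp} and \eqref{lim} by the computation \eqref{bal}, with $\sigma$ in place of $2$.

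Two different sectors of $\Omega^c$ are separated on both sides by sectors of $\Omega$, and these have positive angles. This gives conclusion 6. Finally, Proposition \ref{slope} shows that each end is exponentially close to a ray, which is conclusion 7.
\end{proof}

\appendix
\section{Nondegeneracy of the one dimensional solution}\label{app}

\begin{lem}\label{gap}
There is $\mu>0$ such that every compactly supported Lipschitz function $\phi$ on $[0,\infty)$ with $\phi(0)=0$ satisfies
\[
Q_1(\phi):=\int_0^\infty\bigl((\phi')^2+W''(g)\phi^2\bigr)\geq2\mu\int_0^\infty\phi^2 .
\]
\end{lem}

\begin{proof}
Write $\phi=g'\psi$, and let $g(L)=\gamma$. Since $g'''=W''(g)g'$ and $\psi(0)=0$, we have $Q_1(\phi)=\int_0^\infty(g')^2(\psi')^2$. As $g'\geq c$ on $[0,L]$, it follows that $\int_0^L\phi^2\leq CQ_1(\phi)$. By W3),
\[
\kappa\int_L^\infty\phi^2\leq Q_1(\phi)+C\int_0^L\phi^2\leq CQ_1(\phi).\qedhere
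\]
\end{proof}

\end{document}
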